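\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\alph{enumi})}
\renewcommand{\labelenumi}{\textup{\theenumi}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Dr}{Dr}
\DeclareMathOperator{\Var}{V}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\id}{id}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BG}{\mathbb{G}}
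\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\FP}{\mathfrak{P}}
\newcommand{\ulE}{\underline{E}}
\newcommand{\ulM}{\underline{M}}
\newcommand{\ulN}{\underline{N}}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{A short proof of the theorems on isogenies\\ of abelian Anderson $A$-modules and $A$-motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hartl proved over an arbitrary base ring that passing from abelian Anderson $A$-modules to $A$-motives preserves and reflects isogenies, that it turns their kernels into cokernels, and that dual isogenies exist. We give a short, self-contained proof of these results in the same generality. It rests on two elementary facts: Frobenius permutes the eigenvalues of an element of $A$ on the cokernel, and the coordinate rings of the groups involved have monomial bases. The proof also shows that being an isogeny can be tested on geometric fibers.

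\noindent
{\it Mathematics Subject Classification (2020)\/}: 11G09, (14K02, 14L15)
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The abelian $t$-modules and $t$-motives of Anderson~\cite{Anderson} were extended to arbitrary base rings by Hartl~\cite{Hartl}, whose two main results describe the isogenies between them. Our purpose is to derive both results from the definitions by elementary commutative algebra.

Let $A$ be the ring of functions regular away from a fixed closed point on a smooth projective geometrically irreducible curve over $\BF_q$. Fix a commutative ring $R\ne(0)$ and a ring homomorphism $\gamma\colon A\to R$. No finiteness or reducedness condition is imposed on $R$. The ring $A_R:=A\otimes_{\BF_q}R$ has the endomorphism $\sigma\colon a\otimes b\mapsto a\otimes b^q$ and the ideal $\CJ$ generated by all $a\otimes1-1\otimes\gamma(a)$. Put $U:=\Spec A_R\smallsetminus\Var(\CJ)$. The following notions are those of \cite{Hartl}.

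\begin{definition}\label{DefMotive}
An \emph{$A$-motive} $\ulM=(M,\tau_M)$ over $R$ is a finite locally free $A_R$-module $M$ of constant rank with an isomorphism $\tau_M\colon\sigma^*M|_U\isoto M|_U$. It is \emph{effective} if $\tau_M$ extends to a map $\sigma^*M\to M$. \emph{Morphisms} $u\colon\ulM\to\ulN$ are the $A_R$-linear maps with $u\circ\tau_M=\tau_N\circ\sigma^*u$.

An \emph{isogeny} is an injective morphism whose cokernel $V$ is finite locally free over $R$. An isogeny of effective $A$-motives is \emph{separable} if the induced map $\tau_V\colon\sigma^*V\to V$ is bijective.
\end{definition}

\begin{definition}\label{DefModule}
Let $E$ be a smooth affine commutative $R$-group scheme of relative dimension $d>0$, and let $\phi\colon A\to\End(E)$, $a\mapsto\phi_a$ be a ring homomorphism. Then $\ulE=(E,\phi)$ is an \emph{abelian Anderson $A$-module} if
\begin{enumerate}
\item\label{DefModule_A} the $\BF_q$-module scheme $E$ becomes isomorphic to $\BG_a^d$ over some faithfully flat $R$-algebra $R'$,
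\item\label{DefModule_B} $(\Lie\phi_a-\gamma(a))^d=0$ for every $a\in A$, and
\item\label{DefModule_C} the $A_R$-module $M(\ulE)$ of $\BF_q$-linear homomorphisms $m\colon E\to\BG_{a,R}$, with $(a\otimes b)m:=b\circ m\circ\phi_a$, is finite locally free of constant positive rank.
\end{enumerate}
\emph{Morphisms} are the $A$-equivariant homomorphisms of group schemes. An \emph{isogeny} is a finite surjective morphism, and it is \emph{separable} if it is \'etale.
\end{definition}

Composition with the $q$-Frobenius of $\BG_{a,R}$ makes $M(\ulE)$ an effective $A$-motive $\ulM(\ulE)$; see Proposition~\ref{PropMotive}. A morphism $f\colon\ulE\to\ulE'$ induces $\ulM(f)\colon\ulM(\ulE')\to\ulM(\ulE)$, $m'\mapsto m'\circ f$. We prove the following statements, which are the main theorem \cite[Theorem~5.9]{Hartl} and the second main result \cite[Corollary~5.15]{Hartl} of Hartl's article. The functors $\Dr_q$ and $M_q$ are those of the finite shtuka equivalence, and are defined in Section~\ref{SectDrinfeld}.

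\bigskip\noindent
{\bfseries Theorem~\ref{ThmMain}.}
{\itshape Let $f\colon\ulE\to\ulE'$ be a morphism of abelian Anderson $A$-modules over $R$.
\begin{enumerate}
\item If one of $f$ and $\ulM(f)$ is an isogeny, then so is the other.
\item If one of them is a separable isogeny, then so is the other.
\item For an isogeny $f$ one has canonical $A$-equivariant isomorphisms $\Dr_q(\coker\ulM(f))\isoto\ker f$ of finite locally free group schemes and $\coker\ulM(f)\isoto M_q(\ker f)$ of finite $\BF_q$-shtukas.
\end{enumerate}}

\medskip\noindent
{\bfseries Corollary~\ref{CorDual}.}
{\itshape Every isogeny $f$ of $A$-motives, or of abelian Anderson $A$-modules, over $R$ admits an isogeny $g$ in the reverse direction such that $f\circ g$ and $g\circ f$ are multiplication by the same element $0\ne a\in A$.}

\bigskip

The difficult point in the theorem is that $\coker\ulM(f)$ is finite locally free over $R$ when $f$ is an isogeny. In \cite{Hartl}, which contains the only earlier proof over general rings that we know, this is shown on the side of group schemes. There $f$ is proved to be flat, $\ker f$ to be a strict $\BF_q$-module scheme in the sense of Faltings~\cite{Faltings}, and $E'$ to be the quotient $E/\ker f$. Abrashkin's classification~\cite{Abrashkin} of strict module schemes and an explicit computation then identify the cokernel. Dual isogenies are constructed by a separate argument, which uses determinants, the relative Picard functor of $\mathbb{P}^1$, and a Frobenius equation over an \'etale cover.

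We reverse the order of the two results, and then need none of these tools. In Section~\ref{SectMotives} we construct the dual of a morphism of $A$-motives assuming only that its geometric fibers are isogenies. The dual splits the morphism $R$-linearly, which makes the cokernel finite locally free. This reduces the difficult point to the case of a field. That case and the rest of the theorem are read off from the monomial basis of Section~\ref{SectDrinfeld}. In Section~\ref{SectTorsion} we obtain the description of torsion submodules in the same way.

Both ingredients have predecessors. Over a field, dual isogenies are found in \cite[Corollary~5.4]{BH} and \cite[Proposition~2.20]{Stalder}; see also \cite[Proposition~3.4.5]{Papanikolas} and \cite[Proposition~3.1.2]{Taelman}. Closest to our argument is Stalder's proof of \cite[Theorem~2.17(a)]{Stalder}, for which he acknowledges help from B\"ockle. He observes, over a field of generic characteristic, that Frobenius permutes the support of the cokernel. The functor $\Dr_q$ and its basic properties on finite shtukas are due to Drinfeld~\cite[\S\,2]{Drinfeld}, and monomial bases are the usual means of studying it; compare \cite[\S\,1]{Taguchi} and \cite{Poguntke}. What we add is that the support argument gives an annihilator over any ring from a hypothesis on fibers alone, and that this can replace the theory of finite flat group schemes. None of the results just cited is assumed below.

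\subsection*{Notation}

We write $\CO(G)$ for the coordinate ring of an affine scheme $G$, and indicate base change to an $R$-algebra $S$ by a subscript $S$. A \emph{geometric point} of $R$ is an $R$-algebra $k$ which is an algebraically closed field. For an $R$-module $V$ we put $\sigma^*V:=V\otimes_{R,\,b\mapsto b^q}R$. For $A_R$-modules this is the pullback along $\sigma$.

Fix $t\in A\smallsetminus\BF_q$ and put $\theta:=\gamma(t)$. Then $A$ is finite free over the polynomial ring $\BF_q[t]$, and so $A_R$ is finite free over $R[t]$. The monic polynomial $t-\theta\in\CJ$ is therefore a non-zero divisor in $A_R$, and maps between finite locally free $A_R$-modules are determined by their restrictions to $U$. We use two further standard facts.
\begin{itemize}
\item[(F1)] A surjection between finite locally free modules of equal rank is bijective.
\item[(F2)] Let $M$ be a finite locally free $A_R$-module. Then each $0\ne a\in A$ acts injectively on $M$, and $M/\Fa M$ is finite projective over $R$ for each ideal $(0)\ne\Fa\subset A$. (This is clear for $M=A\otimes_{\BF_q}R$ and passes to finite sums and direct summands.)
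\end{itemize}

\section{$A$-Motives}\label{SectMotives}

In this section $u\colon\ulM\to\ulN$ is a morphism of $A$-motives over $R$, which need not be effective, and $V:=\coker u$.

\begin{lemma}\label{LemmaTorsion}
If $\dim_kV_k<\infty$ for every geometric point $k$ of $R$, then $aV=(0)$ for some $0\ne a\in\BF_q[t]$.
\end{lemma}

\begin{proof}
Otherwise $\ann_{R[t]}V$ is disjoint from the multiplicative set $\BF_q[t]\smallsetminus\{0\}$, and so it lies in a prime ideal $\FP\subset R[t]$ with $\FP\cap\BF_q[t]=(0)$. Let $k$ be an algebraic closure of the residue field of $\FP$. The image $\lambda\in k$ of $t$ is transcendental over $\BF_q$. Since $V$ is finitely generated over $R[t]$, we have $V_\FP\ne(0)$, and Nakayama's lemma gives
\[
V_k/(t-\lambda)V_k\;=\;V\otimes_{R[t]}k\;\ne\;(0).
\]
Thus $\lambda$ belongs to the finite set $\Lambda\subset k$ of eigenvalues of $t$ on $V_k$.

The eigenvalues of $t$ on $\sigma^*V_k$ form the set $\Lambda^{(q)}:=\{\mu^q\colon\mu\in\Lambda\}$. As $\tau_M$ and $\tau_N$ are isomorphisms after inverting $t-\theta$, they induce a $k[t]$-isomorphism $(\sigma^*V_k)[\frac{1}{t-\theta}]\isoto V_k[\frac{1}{t-\theta}]$. Hence
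\[
\Lambda^{(q)}\smallsetminus\{\theta\}\;=\;\Lambda\smallsetminus\{\theta\}.
\]
The sets $\Lambda^{(q)}$ and $\Lambda$ have the same cardinality, so they are equal. Thus $\mu\mapsto\mu^q$ permutes $\Lambda$, and $\lambda^{q^n}=\lambda$ for some $n>0$. This contradicts the transcendence of $\lambda$.
\end{proof}

In the next proposition the equivalence of \ref{PropIsog_A}, \ref{PropIsog_C} and \ref{PropIsog_D} is \cite[Theorem~5.12 and Corollary~5.15]{Hartl}, and the formal step from \ref{PropIsog_C} to \ref{PropIsog_D} is the same as there. Condition~\ref{PropIsog_B} is the one we will verify for $\ulM(f)$.

\begin{proposition}\label{PropIsog}
The following conditions on $u$ are equivalent.
\begin{enumerate}
\item\label{PropIsog_A} $u$ is an isogeny.
\item\label{PropIsog_B} For every geometric point $k$ of $R$ the map $u_k$ is injective and $\dim_kV_k<\infty$.
\item\label{PropIsog_C} $u[\frac1a]\colon M[\frac1a]\to N[\frac1a]$ is bijective for some $0\ne a\in A$.
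\item\label{PropIsog_D} There are a morphism $v\colon\ulN\to\ulM$ and $0\ne a\in A$ with $u\circ v=a\cdot\id_N$ and $v\circ u=a\cdot\id_M$.
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{PropIsog_A}$\Rightarrow$\ref{PropIsog_B} The sequence $0\to M\to N\to V\to0$ splits over $R$, so it stays exact over $k$.

\smallskip\noindent
\ref{PropIsog_B}$\Rightarrow$\ref{PropIsog_C} Any one geometric point shows that $M$ and $N$ have equal rank. For $a$ as in Lemma~\ref{LemmaTorsion} the map $u[\frac1a]$ is surjective, hence bijective by (F1).

\smallskip\noindent
\ref{PropIsog_C}$\Rightarrow$\ref{PropIsog_D} By (F2) we have $M\subset M[\frac1a]$, so $u$ is injective. As $N$ is finitely generated, we may replace $a$ by a power and assume $aN\subset u(M)$. Then $v(n):=u^{-1}(an)$ satisfies both equations. It is a morphism, because we may cancel $u$ in the identity
\[
u\circ v\circ\tau_N\;=\;a\,\tau_N\;=\;\tau_N\circ\sigma^*u\circ\sigma^*v\;=\;u\circ\tau_M\circ\sigma^*v .
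\]

\noindent
\ref{PropIsog_D}$\Rightarrow$\ref{PropIsog_A} By (F2) the map $a\colon M\to M$ is injective with $R$-projective cokernel, so it has an $R$-linear left inverse $\rho$. Then $\rho\circ v$ is a left inverse of $u$. Thus $u$ is injective and the projection $N\to V$ has an $R$-linear section. This projection factors through $N/aN$, because $aN=u(v(N))$. So $V$ is a direct summand of the finite projective $R$-module $N/aN$.
\end{proof}

\section{Drinfeld's functor}\label{SectDrinfeld}

Let $R\{\tau\}$ be the twisted polynomial ring with $\tau b=b^q\tau$ for $b\in R$. A left $R\{\tau\}$-module is the same as an $R$-module $V$ with an $R$-linear map $\tau_V\colon\sigma^*V\to V$, via $\tau x=\tau_V(x\otimes1)$. It is called a \emph{finite $\BF_q$-shtuka} if it is finite locally free over $R$. Every $R$-algebra $S$ is an $R\{\tau\}$-module with $\tau s=s^q$. For any left $R\{\tau\}$-module $V$ put
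\[
B(V)\;:=\;(\Sym_RV)\big/(x^q-\tau x\colon x\in V)\qquad\text{and}\qquad\Dr_q(V)\;:=\;\Spec B(V).
\]
The expression $x^q-\tau x$ is additive in $x$ and is multiplied by $b^q$ when $x$ is multiplied by $b\in R$. So it suffices to impose the relations for a set of $R$-module generators of $V$. In particular $B(V)_S=B(V_S)$. By construction
\begin{equation}\label{EqPoints}
\Dr_q(V)(S)\;=\;\Hom_{R\{\tau\}}(V,S).
\end{equation}
This makes $\Dr_q(V)$ an $\BF_q$-module scheme, with $\Delta x=x\otimes1+1\otimes x$ and $[c]^*x=cx$ for $x\in V$ and $c\in\BF_q$.

For an affine $\BF_q$-module scheme $G$, the $\BF_q$-linear homomorphisms $G\to\BG_{a,R}$ form the $R\{\tau\}$-submodule
\[
M_q(G)\;:=\;\{\,y\in\CO(G)\colon\ \Delta y=y\otimes1+1\otimes y\ \text{ and }\ [c]^*y=cy\text{ for all }c\in\BF_q\,\}
\]
of $\CO(G)$. It is the common kernel of finitely many $R$-linear maps, so it commutes with flat base change. The maps $V\to B(V)$ and $M_q(G)\subset\CO(G)$ give natural morphisms $V\to M_q(\Dr_q(V))$ and $G\to\Dr_q(M_q(G))$.

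For finite shtukas the next two lemmas go back to \cite[\S\,2]{Drinfeld}. We also need them for modules of infinite rank.

\begin{lemma}\label{LemmaBasis}
Let $0\to W'\to W\to V\to0$ be an exact sequence of left $R\{\tau\}$-modules.
\begin{enumerate}
\item\label{LemmaBasis_A} Suppose that $V$ is free over $R$, and let $x_i\in W$, $i\in I$, lift a basis. Then the monomials $x^\alpha=\prod_ix_i^{\alpha_i}$, with $0\le\alpha_i<q$ and almost all $\alpha_i=0$, form a basis of $B(W)$ over $B(W')$.
\item\label{LemmaBasis_B} Suppose that $V$ is finite locally free over $R$. Then $\Dr_q(W)\to\Dr_q(W')$ is finite locally free and surjective. It is \'etale if and only if $\tau_V$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{LemmaBasis_A} We have $W=W'\oplus\bigoplus_iRx_i$. Write $\tau x_i=w_i+\sum_jc_{ij}x_j$ with $w_i\in W'$ and $c_{ij}\in R$. Imposing the relations for $W'$ and for the $x_i$ gives
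\begin{equation}\label{EqPresentation}
B(W)\;=\;B(W')[X_i\colon i\in I]\big/(g_i\colon i\in I),\qquad g_i\;:=\;X_i^q-\textstyle\sum_jc_{ij}X_j-w_i .
\end{equation}
Every multi-index is uniquely of the form $\alpha+q\beta$ with all $\alpha_i<q$, and
\[
X^\alpha g^\beta\;=\;X^{\alpha+q\beta}+(\text{terms of smaller total degree}).
\]
Hence the $X^\alpha g^\beta$ form a $B(W')$-basis of the polynomial ring. Those with $\beta\ne0$ span the ideal $(g_i\colon i\in I)$, so those with $\beta=0$ give a basis of the quotient.

\smallskip\noindent
\ref{LemmaBasis_B} We may localize on $\Spec R$ and assume that $V$ is free of rank $n$. By \ref{LemmaBasis_A} the algebra $B(W)$ is free of rank $q^n\ge1$ over $B(W')$, which proves the first assertion. It is then \'etale if and only if its module of relative differentials vanishes. Since $dg_i=-\sum_jc_{ij}\,dX_j$, the presentation \eqref{EqPresentation} yields
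\[
\Omega^1_{B(W)/B(W')}\;\cong\;B(W)\otimes_R\coker\tau_V .
\]
The zero section makes $R$ a direct summand of $B(W)$. So this module vanishes if and only if $\tau_V$ is surjective, which by (F1) means bijective.
\end{proof}

\begin{lemma}\label{LemmaPrimitive}
Let $V$ be a left $R\{\tau\}$-module which Zariski-locally on $\Spec R$ is a free $R$-module, possibly of infinite rank. Then $V\to B(V)$ is injective with image $M_q(\Dr_q(V))$.
\end{lemma}

\begin{proof}
After localizing we may assume that $V$ has a basis $(x_i)$. By Lemma~\ref{LemmaBasis}\ref{LemmaBasis_A} with $W'=(0)$, the $x^\alpha$ with all $\alpha_i<q$ form an $R$-basis of $B(V)$. The $x_i$ are among them, and this gives the injectivity.

Let $y=\sum b_\alpha x^\alpha$ lie in $M_q(\Dr_q(V))$. If $x^\alpha$ involves more than one variable, write $\alpha=\beta+\beta'$ with $\beta,\beta'\ne0$ of disjoint supports. The coefficient of $x^\beta\otimes x^{\beta'}$ is $b_\alpha$ in $\Delta y$ and is zero in $y\otimes1+1\otimes y$. So $b_\alpha=0$. If $x^\alpha=x_i^n$ with $0\le n<q$, then $[c]^*y=cy$ gives $(c^n-c)b_\alpha=0$ for all $c\in\BF_q$. For $n\ne1$ the polynomial $T^n-T$ is non-zero of degree less than $q$, so some $c^n-c$ lies in $\BF_q^\times$, and again $b_\alpha=0$. Therefore $y\in V$.
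\end{proof}

\section{Abelian Anderson $A$-modules}\label{SectModules}

We need only the following part of the correspondence between modules and motives. It is due to Anderson~\cite{Anderson} over perfect fields, and the descent argument is the one of \cite[Theorem~3.5 and Example~4.6]{Hartl}.

\begin{proposition}\label{PropMotive}
Let $\ulE$ be an abelian Anderson $A$-module over $R$ and put $M:=M(\ulE)=M_q(E)$.
\begin{enumerate}
\item\label{PropMotive_A} The natural morphism $E\to\Dr_q(M)$ is an isomorphism.
\item\label{PropMotive_B} $\ulM(\ulE):=(M,\tau_M)$ is an effective $A$-motive, and $\coker\tau_M\cong\Hom_R(\Lie E,R)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $I_E\subset\CO(E)$ be the augmentation ideal. Since $M\subset I_E$ and $\tau M\subset I_E^2$, there are natural maps
\[
B(M)\longrightarrow\CO(E)\qquad\text{and}\qquad\coker\tau_M\longrightarrow I_E/I_E^2=\Hom_R(\Lie E,R).
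\]
Their bijectivity can be checked over the ring $R'$ of Definition~\ref{DefModule}\ref{DefModule_A}. By \eqref{EqPoints} we have $E_{R'}\cong\BG_{a,R'}^d=\Dr_q(P)$ for the free module $P=\bigoplus_{i=1}^dR'\{\tau\}x_i$, and Lemma~\ref{LemmaPrimitive} identifies $M_{R'}$ with $P$. Then the first map becomes the identity of $B(P)=R'[x_1,\ldots,x_d]$, and the second the identity of $\bigoplus_iR'x_i$. So both are bijective.

The map $\tau_M$ is $A_R$-linear because the ring homomorphisms $\phi_a^*$ commute with $q$-th powers. On $\coker\tau_M$ an element $a\in A$ acts as the transpose of $\Lie\phi_a$. By Definition~\ref{DefModule}\ref{DefModule_B}, all $(a\otimes1-1\otimes\gamma(a))^d$ therefore annihilate $\coker\tau_M$. So $\tau_M$ is surjective over $U$, and bijective there by (F1).
\end{proof}

\section{Isogenies}\label{SectIsogenies}

\begin{theorem}\label{ThmMain}
Let $f\colon\ulE\to\ulE'$ be a morphism of abelian Anderson $A$-modules over $R$.
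\begin{enumerate}
\item\label{ThmMain_A} If one of $f$ and $\ulM(f)$ is an isogeny, then so is the other.
\item\label{ThmMain_B} If one of them is a separable isogeny, then so is the other.
\item\label{ThmMain_C} For an isogeny $f$ one has canonical $A$-equivariant isomorphisms $\Dr_q(\coker\ulM(f))\isoto\ker f$ of finite locally free group schemes and $\coker\ulM(f)\isoto M_q(\ker f)$ of finite $\BF_q$-shtukas.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $u:=\ulM(f)\colon M'\to M$ and $V:=\coker u$. Proposition~\ref{PropMotive}\ref{PropMotive_A} identifies $f$ with $\Dr_q(u)$. On $S$-valued points this is the map $\Hom_{R\{\tau\}}(M,S)\to\Hom_{R\{\tau\}}(M',S)$, $h\mapsto h\circ u$, whose kernel is $\Hom_{R\{\tau\}}(V,S)$. So for every morphism $f$ we have, $A$-equivariantly,
\begin{equation}\label{EqKernel}
\ker f\;=\;\Dr_q(V).
\end{equation}

\noindent
\ref{ThmMain_A} Let $f$ be an isogeny and let $k$ be a geometric point of $R$. By Lemma~\ref{LemmaPrimitive} every $k\{\tau\}$-module $W$ embeds in $B(W)$. In particular $V_k$ is a subspace of $B(V_k)=\CO(\ker f_k)$, which has finite dimension because $f_k$ is finite. Since $f_k$ is surjective and $E'_k$ is reduced, the map $f_k^*\colon B(M'_k)\to B(M_k)$ is injective. Hence so is its restriction $u_k\colon M'_k\to M_k$. By Proposition~\ref{PropIsog}, $u$ is an isogeny.

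Conversely, let $u$ be an isogeny. Then Lemma~\ref{LemmaBasis}\ref{LemmaBasis_B} applies to $0\to M'\to M\to V\to0$ and shows that $f$ is finite locally free and surjective.

\smallskip\noindent
\ref{ThmMain_B} By \ref{ThmMain_A} both are isogenies, and the same lemma says that $f$ is \'etale if and only if $\tau_V$ is bijective.

\smallskip\noindent
\ref{ThmMain_C} We have just seen that $V$ and $f$, and hence $\ker f$, are finite locally free. The first isomorphism is \eqref{EqKernel}. The second is $V\isoto M_q(\Dr_q(V))$ from Lemma~\ref{LemmaPrimitive}. It sends the class of $m\in M$ to $m|_{\ker f}$, so it commutes with $A$ and with $\tau$.
\end{proof}

\begin{corollary}\label{CorDual}
Every isogeny $f$ of $A$-motives, or of abelian Anderson $A$-modules, over $R$ admits an isogeny $g$ in the reverse direction such that $f\circ g$ and $g\circ f$ are multiplication by the same element $0\ne a\in A$.
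\end{corollary}

\begin{proof}
For $A$-motives take for $g$ the morphism $v$ of Proposition~\ref{PropIsog}\ref{PropIsog_D}. It is an isogeny because that condition is symmetric in $u$ and $v$. For an isogeny $f\colon\ulE\to\ulE'$ apply this to $u=\ulM(f)$ and put $g:=\Dr_q(v)\colon\ulE'\to\ulE$. Then $g\circ f=\Dr_q(u\circ v)=\phi_a$ and $f\circ g=\Dr_q(v\circ u)=\phi'_a$. As $\ulM(g)=v$, Theorem~\ref{ThmMain} shows that $g$ is an isogeny.
\end{proof}

\begin{corollary}\label{CorFibers}
A morphism $f$ of abelian Anderson $A$-modules over $R$ is an isogeny as soon as $f_k$ is finite and surjective for every geometric point $k$ of $R$.
\end{corollary}

\begin{proof}
Only this property of $f$ was used to prove that $\ulM(f)$ is an isogeny.
\end{proof}

\begin{remark}
Corollary~\ref{CorFibers} depends on the action of $A$, which enters through Proposition~\ref{PropIsog}. Over $\BF_q[\![\pi]\!]$ the endomorphism $x\mapsto x+\pi x^q$ of $\BG_a$ is finite and surjective on both fibers. It is not finite, because its kernel has points with $x^{q-1}=-\pi^{-1}$.
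\end{remark}

\section{Torsion points}\label{SectTorsion}

For an ideal $(0)\ne\Fa\subset A$ let $\ulE[\Fa]$ be the scheme-theoretic intersection of the kernels of the $\phi_a$ with $a\in\Fa$. The following description is contained in \cite[Theorem~6.4]{Hartl}, where it is reduced to the case of principal ideals. The lemmas above apply to it directly.

\begin{theorem}
Let $\ulE$ be an abelian Anderson $A$-module over $R$ and put $M:=M(\ulE)$. Then $\ulE[\Fa]=\Dr_q(M/\Fa M)$ and $M_q(\ulE[\Fa])=M/\Fa M$. The group scheme $\ulE[\Fa]$ is finite locally free, and it is \'etale exactly when $\Fa A_R+\CJ=A_R$.
\end{theorem}

\begin{proof}
A point $h\in E(S)=\Hom_{R\{\tau\}}(M,S)$ is killed by $\Fa$ if and only if $h(\Fa M)=(0)$. This gives the first equality. By (F2) the module $M/\Fa M$ is finite locally free over $R$, so Lemma~\ref{LemmaPrimitive} gives the second. By Lemma~\ref{LemmaBasis}\ref{LemmaBasis_B} with $W'=(0)$ and by (F1), the group scheme $\ulE[\Fa]$ is finite locally free, and it is \'etale if and only if $(\coker\tau_M)\otimes_AA/\Fa=(0)$. By Proposition~\ref{PropMotive}\ref{PropMotive_B} the finitely generated $A_R$-module $\coker\tau_M$ is supported in $\Var(\CJ)\cong\Spec R$ and is locally free of rank $d>0$ over $R$. Its support is therefore all of $\Var(\CJ)$, and the condition says that $\Var(\Fa A_R)\cap\Var(\CJ)=\emptyset$.
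\end{proof}

\end{document}
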